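\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ag}{\widehat{\mathfrak g}}
\newcommand{\an}{\tilde{\mathfrak n}}
\newcommand{\As}{A^{\sharp}}
\newcommand{\F}{\mathbb F}
\newcommand{\Cchi}{{\mathbb C}_{\widehat\chi}}
\newcommand{\gr}{\bullet}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\spran}{\otimes^{U(\an_+)}_{U(\an_-)}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}

\title{W--algebras and a double complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sevostyanov showed that the W--algebra $W_k(\g)$, defined by BRST cohomology, is opposite to the endomorphism algebra of a module semi--infinitely induced from a character. His proof rests on Voronov's semi--infinite homological algebra. We give a direct proof, with no derived categories or semijective resolutions. The Feigin complex of the semiregular bimodule is a double complex with induced rows and coinduced columns, and this reduces the calculation to linear algebra.

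In a separate section we also give short proofs of his theorem on the three definitions of the semi--infinite Tor functor and of his realization of $W_k(\g)$ as a semi--infinite Hecke algebra.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\n$ be a maximal nilpotent subalgebra of a complex semisimple Lie algebra $\g$, and $\chi$ a non--singular character of $\n$. Kostant \cite{K} identified the center of $U(\g)$ with the endomorphism algebra of the module $U(\g)\otimes_{U(\n)}{\mathbb C}_\chi$.

In \cite{S} Sevostyanov found an affine counterpart of this description. The center is replaced by the W--algebra $W_k(\g)$ of Feigin and Frenkel \cite{FF}, and $\n$ by its loop algebra $\an$. The regular bimodule is replaced by the semiregular bimodule $S$ of $A=U(\ag)_k$, which carries a right action of $A$ and a left action of a companion algebra $\As$. His main result (\cite{S}, Theorem 3.2.5) is a canonical isomorphism
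\begin{equation}\tag{1}\label{main}
W_k(\g)^{opp}\cong\hom_{\As}(Q,Q),\qquad Q=S\spran\Cchi ,
\end{equation}
for every $k\in\mathbb C$. The left hand side is by definition $H^0(\hom^\gr_{\As}(K,K))$, where $K$ is the Feigin complex of $\an$ with coefficients in $S$ twisted by $\widehat\chi$. This description of W--algebras was later used to deform them \cite{S2} and to study their modules \cite{S3}. Raskin's affine Skryabin theorem \cite{R} is a related, but different, statement about DG categories. We know of no proof of (\ref{main}) other than the original one.

That proof passes through semi--infinite Hecke algebras. It uses Voronov's equivalence between the unbounded derived category and the homotopy category of semijective complexes, his results on the standard semijective resolution and its tensor products, and his vanishing theorem (\cite{V}, Theorems 3.3, 3.4, 2.1 and Proposition 3.13). It also needs a twisted bimodule isomorphism and the semijectivity of $K$.

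The proof given here needs none of these. The algebra $\As$ has a triangular decomposition $B\otimes N$. The complex $K$ is a double complex whose rows are induced from $N$ and whose columns are coinduced from $B$. A homomorphism from an induced module to a coinduced one is simply a linear map:
\[
\Hom_{\As}(\Ind V,\Coind W)=\Hom_{\mathbb C}(V,W).
\]
Hence in $\hom^\gr_{\As}(K,K)$ we may replace each row of the source, and each column of the target, by its cohomology. The source becomes a left resolution of $Q$ and the target becomes a right resolution of $Q$. A chain map from the first to the second is the same thing as an endomorphism of $Q$, and there are no homotopies. This is (\ref{main}). Sections 1 and 2 contain the complete argument. Apart from the construction of the objects in (\ref{main}), it uses only the Poincar\'e--Birkhoff--Witt theorem and textbook homological algebra.

The ingredients are known. The two filtrations of the Feigin complex, and their use in computing its cohomology, are due to Voronov (\cite{V}, Sect. 2; see also \cite{V2}, Sect. 1.4). The displayed adjunction is the one behind the orthogonality of standard and costandard modules in tilting theory (see \cite{So}). The step which we have not found in the literature is to apply both filtrations at once to the endomorphism complex.

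The other theorem established in \cite{S} (Theorem 2.5.1) says that the semi--infinite Tor functor may be computed by resolving either argument or both. Its proof there takes five appendices. Although we do not need it for (\ref{main}), we give a short proof in Section 3. The strategy of that section is Positselski's (\cite{P}, Sects. 2.7 and 10.4, Appendix B), and the resolution is a variant of the one in \cite{S}. The grading lets us dispense with the semialgebras and semiderived categories of \cite{P}.

\section{Double complexes with induced rows and coinduced columns}

This section contains the homological part of the proof. Lie algebras play no role in it.

\subsection{Notation and recollections}\label{notation}

Vector spaces, algebras and modules are over a field $\F$ and are $\mathbb Z$--graded. We call this grading the \emph{weight}, and keep the word \emph{degree} for complexes. A space is \emph{bounded} if its weights are bounded from above. We write $\Hom$ for weight preserving maps and $\langle m\rangle$ for the shift of weights. Put $\hom(L,L')=\bigoplus_m\Hom(L,L'\langle m\rangle)$ and $L^*=\hom(L,\F)$. For complexes $X,Y$ put
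\[
\Hom^n(X,Y)=\prod_r\Hom(X^r,Y^{r+n}),\qquad
\hom^\gr(X,Y)=\bigoplus_m\Hom^\gr(X,Y\langle m\rangle),
\]
with the differential $Df=df-(-1)^nfd$. Thus $\hom^\gr$ computes graded morphisms in the homotopy category, as it does in \cite{S}, Sect. 2.1.\footnote{In the defining formula printed there the sum over $m$ stands inside the product over $r$. The Appendix shows that (\ref{main}) holds for that reading too.}

\begin{lemma}\label{complete}
Let $C=F^0\supset F^1\supset\cdots$ be a filtration by subcomplexes which is complete, i.e. $C=\varprojlim C/F^j$ in each degree. If all $F^j/F^{j+1}$ are acyclic, so is $C$. A filtered map of complete filtered complexes is a quasi--isomorphism if it is one on each $F^j/F^{j+1}$.
\end{lemma}

\begin{proof}
Given a cocycle $c$, choose successively $b_j\in F^j$ with $c-d(b_0+\dots+b_j)\in F^{j+1}$. Then $c=d\sum_jb_j$. For the second claim take the cone.
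\end{proof}

By a \emph{double complex} we always mean modules $X^{p,q}$, $p,q\geq0$, with anticommuting weight preserving differentials
\[
d_+:X^{p,q}\to X^{p+1,q},\qquad d_-:X^{p,q}\to X^{p,q-1},
\]
such that for some constant $t$
\begin{equation}\label{weights}
\text{all weights of }X^{p,q}\text{ are}\leq t-p .
\end{equation}
Its \emph{rows} are $(X^{\gr,q},d_+)$ and its \emph{columns} are $(X^{p,\gr},d_-)$. The total complex $X^n=\bigoplus_{p-q=n}X^{p,q}$ is also denoted by $X$. By (\ref{weights}) only finitely many columns are nonzero in any given weight.

\begin{lemma}\label{rowcol}
A map of double complexes which is a quasi--isomorphism on every row, or on every column, is a quasi--isomorphism.
\end{lemma}

\begin{proof}
In the first case apply the five lemma to the subcomplexes $q\leq j$ and pass to their union. In the second case use the subcomplexes $p\geq j$, which form a finite filtration in each weight.
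\end{proof}

\subsection{Semiregular bimodule}\label{bimod}

Let $A$ be an algebra with subalgebras $N$ and $B$ such that the multiplication maps $N\otimes B\to A$ and $B\otimes N\to A$ are bijective. Suppose that $B$ has weights $\leq0$ and that $N=\F\oplus N_1\oplus N_2\oplus\cdots$ with $\dim N_j<\infty$. Then
\begin{equation}\label{tenshom}
\hom(N,L)=N^*\otimes L\quad\text{for every bounded space }L .
\end{equation}
The space $N^*$ is an $N$--bimodule, $(nfn')(x)=f(n'xn)$. Put $S=N^*\otimes_NA=N^*\otimes B$ and define
\[
\eta:N^*\to S,\quad f\mapsto f\otimes1,\qquad\qquad
\varepsilon:S\to B,\quad f\otimes b\mapsto f(1)b .
\]
The construction of the semiregular bimodule requires two properties, which we assume throughout. The first is:
\begin{itemize}
\item[(a)] the map $S\to\hom_B(A,B)$, $s\mapsto(a\mapsto\varepsilon(sa))$, is bijective.
\end{itemize}
Then $N$ acts on $S$ from the left through $N^*$, and $B$ acts from the left through the values of the maps in $\hom_B(A,B)$. These operators commute with $A$, and $\As$ is the algebra they generate. The second property is:
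\begin{itemize}
\item[(b)] the multiplication map $B\otimes N\to\As$ is bijective.
\end{itemize}
Both hold for all algebras admitted in \cite{S}: (a) is the last of the standing conditions (i)--(viii) there, and Arkhipov proved that these conditions imply (b). In particular they hold for the enveloping algebras used below (\cite{A}, Sects. 3 and 4).

For a left $N$--module $V$ and a left $B$--module $W$ put
\[
\Ind V=\As\otimes_NV=B\otimes V,\qquad \Coind W=\hom_B(\As,W)=\hom(N,W).
\]
Both functors are exact, and naturally in $V$ and $W$
\begin{equation}\label{adj}
\Hom_{\As}(\Ind V,\Coind W)=\Hom_B(B\otimes V,W)=\Hom_\F(V,W).
\end{equation}

We also need the following standard description of $S$ as a left module.

\begin{lemma}\label{S}
The maps
\[
\Ind N^*\to S,\quad a\otimes f\mapsto a\eta(f),\qquad
S\to\Coind B,\quad s\mapsto(a\mapsto\varepsilon(as))
\]
are isomorphisms of $\As$--$N$ and of $\As$--$B$ bimodules, respectively.
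\end{lemma}

\begin{proof}
By construction $\eta$ is a map of $N$--bimodules and $\varepsilon$ is a map of $B$--bimodules, so only bijectivity is in question. Under the identification $S=\hom(N,B)$ given by (a), the first map sends $b\otimes f$ to $n\mapsto f(n)b$. The second map sends $f\otimes b$ to $n\mapsto f(n)b$. Now use (\ref{tenshom}).
\end{proof}

Finally, let $M$ be a right module and $M'$ a left module over both $N$ and $B$. Denote by $M\otimes^NM'$ the subspace of $M\otimes M'$ on which $n\otimes1$ and $1\otimes n$ agree for all $n\in N$. The \emph{semiproduct} $M\otimes^N_BM'$ is the image of this subspace in $M\otimes_BM'$.

\subsection{Endomorphisms of a double complex}

The next lemma is the main step of the proof.

\begin{lemma}\label{key}
Let $\iota:X'\to X$ and $\pi:Y\to Y'$ be maps of double complexes of $\As$--modules. Suppose that each row of $\iota$ is induced from a quasi--isomorphism $V'_q\to V_q$ of complexes of $N$--modules, and each column of $\pi$ is coinduced from a quasi--isomorphism $W_p\to W'_p$ of complexes of $B$--modules. Then
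\[
\hom^\gr_{\As}(X,Y)\to\hom^\gr_{\As}(X',Y'),\qquad f\mapsto\pi f\iota ,
\]
is a quasi--isomorphism.
\end{lemma}

\begin{proof}
After shifting the weights of $Y$ and $Y'$ it suffices to treat $\Hom^\gr_{\As}$. In each weight $Y$ has finitely many columns. So a map $f:X\to Y$ of degree $n$ is an arbitrary family of maps $f_{q,p}:X^{\gr,q}\to Y^{p,\gr}$ of degree $n$, and
\[
(Df)_{q,p}=\bigl(d_-f_{q,p}-(-1)^nf_{q,p}d_+\bigr)+d_+f_{q,p-1}-(-1)^nf_{q-1,p}d_- .
\]
Therefore $F^j=\{f: f_{q,p}=0\text{ for }p+q<j\}$ is a complete filtration by subcomplexes, and by (\ref{adj})
\[
F^j/F^{j+1}=\bigoplus_{p+q=j}\Hom^\gr_{\As}(X^{\gr,q},Y^{p,\gr})=\bigoplus_{p+q=j}\Hom^\gr_\F(V_q,W_p).
\]
The same holds for $X',Y'$. Quasi--isomorphisms of complexes of vector spaces are homotopy equivalences, so the maps $\Hom^\gr_\F(V_q,W_p)\to\Hom^\gr_\F(V'_q,W'_p)$ are quasi--isomorphisms. Apply Lemma \ref{complete}.
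\end{proof}

\begin{proposition}\label{end}
Let $K$ be a double complex of $\As$--modules with rows $\Ind V_q$ and columns $\Coind W_p$. Suppose that each $V_q$ is exact except at $p=0$, and each $W_p$ is exact except at $q=0$. Then:

{\rm (i)} $H^n(K)=0$ for $n\neq0$, and $H^0(K)$ is the image $Q$ of the natural map
\[
\ker(d_+:K^{0,0}\to K^{1,0})\to K^{0,0}/d_-K^{0,1};
\]

{\rm (ii)} the map $f\mapsto H^0(f)$ is an isomorphism of graded algebras
\[
H^0(\hom^\gr_{\As}(K,K))\to\hom_{\As}(Q,Q).
\]
\end{proposition}

\begin{proof}
Let $P=\ker(d_+:K^{0,\gr}\to K^{1,\gr})$, a double complex with one column, and let $I=K^{\gr,0}/d_-K^{\gr,1}$, a double complex with one row. Consider the natural maps
\[
P\xrightarrow{\ \iota\ }K\xrightarrow{\ \pi\ }I .
\]
Since $\Ind$ and $\Coind$ are exact, the rows of $\iota$ are induced from the quasi--isomorphisms $H(V_q)\to V_q$, and the columns of $\pi$ are coinduced from the quasi--isomorphisms $W_p\to H(W_p)$. By Lemma \ref{rowcol} both $\iota$ and $\pi$ are quasi--isomorphisms. But $P$ lies in degrees $\leq0$ and $I$ in degrees $\geq0$. So the cohomology lies in degree $0$, and (i) follows from the factorization
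\[
P^0\twoheadrightarrow H^0(P)\cong H^0(K)\cong H^0(I)\hookrightarrow I^0 .
\]

By Lemma \ref{key} the map $\hom^\gr_{\As}(K,K)\to\hom^\gr_{\As}(P,I)$ is a quasi--isomorphism. Its target vanishes in negative degrees. A cocycle of degree $0$ in the target is a map $P^0\to I^0$ which kills $dP^{-1}$ and takes values in $\ker d$, that is, a map $H^0(P)\to H^0(I)$. Hence $f\mapsto H^0(\pi)H^0(f)H^0(\iota)$ is a bijection from $H^0(\hom^\gr_{\As}(K,K))$ to $\hom_{\As}(H^0(P),H^0(I))$. So $f\mapsto H^0(f)$ is bijective too, and it clearly respects composition and weights.
\end{proof}

\section{W--algebras}

We now recall the definition of $W_k(\g)$ and check that Proposition \ref{end} applies to it. Here $\F=\mathbb C$.

\subsection{The Feigin complex and the definition of W--algebras}\label{feigin}

Let $\ag$ be the standard central extension of $\g[z,z^{-1}]$, with $z$ of weight $1$.\footnote{Laurent series appear in the notation of \cite{S}, but the algebras there are required to be direct sums of their graded components. We write Laurent polynomials, as is done in \cite{S2,S3}.} Let $A=U(\ag)_k$ be its enveloping algebra with the central element set equal to $k\in\mathbb C$, and take $N=U(z\g[z])$, $B=U(\g[z^{-1}])$. Put
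\[
\an=\n[z,z^{-1}]=\an_+\oplus\an_-,\qquad \an_+=z\n[z],\qquad\an_-=\n[z^{-1}].
\]
Let $\chi$ be the character of $\n$ equal to $1$ on the simple root vectors, and define $\widehat\chi(xz^m)=\delta_{m,0}\chi(x)$. Twist the right action of $\an$ on $S$ by $-\widehat\chi$, and turn it into a left action by the usual change of sign:
\begin{equation}\label{rho}
\rho(x)s=\widehat\chi(x)s-sx .
\end{equation}

Let $x_i$, $i\in J_+\sqcup J_-$, be the basis of $\an_+\oplus\an_-$ formed by root vectors times powers of $z$, and write $[x_i,x_j]=\sum_lc_{ij}^lx_l$. Let $\psi_i,\psi_i^*$ be the generators of the Clifford algebra of $\an\oplus\an^*$, the only nonzero anticommutators being $\psi_i\psi_i^*+\psi_i^*\psi_i=1$. The module $\Lambda$ of semi--infinite forms is generated by a vacuum which is killed by $\psi_i$ for $i\in J_+$ and by $\psi_i^*$ for $i\in J_-$. Thus
\[
\Lambda=\bigoplus_{p,q\geq0}\Lambda^{p,q},\qquad\Lambda^{p,q}=\Lambda^p(\an_+^*)\otimes\Lambda^q(\an_-),
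\]
and $\Lambda^{p,q}$ has degree $p-q$. The Feigin complex \cite{F} is the complex of $\As$--modules $K=S\otimes\Lambda$ with the differential
\begin{equation}\label{d}
d=\sum_i\rho(x_i)\psi_i^*-\frac12\sum_{i,j,l}c_{ij}^l\,\psi_l\psi_i^*\psi_j^* .
\end{equation}
Normal ordering is unnecessary: $c_{ij}^l\neq0$ implies $l\neq i,j$, so the three factors anticommute.

In \cite{S}, Sect. 3.2, the BRST algebra of \cite{FF} is presented as the differential graded algebra $\hom^\gr_{\As}(K,K)$, and the W--algebra is defined by
\[
W_k(\g)^{opp}=H^0(\hom^\gr_{\As}(K,K)).
\]

\subsection{Calculation of W--algebras}

\begin{theorem}\label{W}{\bf (\cite{S}, Theorem 3.2.5)}
For every $k\in\mathbb C$ the cohomology of $K$ is the module $Q=S\spran\Cchi$ placed in degree $0$, and the action on cohomology is an isomorphism of graded algebras
\[
W_k(\g)^{opp}\to\hom_{\As}(Q,Q).
\]
\end{theorem}

\begin{proof}
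We verify the hypotheses of Proposition \ref{end} for $K^{p,q}=S\otimes\Lambda^{p,q}$.

(a) \emph{$K$ is a double complex.} The spaces $S$ and $\an_-$ have weights $\leq0$ and $\an_+^*$ has weights $\leq-1$, so (\ref{weights}) holds with $t=0$. Since $\an_\pm$ are subalgebras, in every nonzero cubic term of (\ref{d}) the index $l$ lies in the same set $J_\pm$ as $i$ or as $j$. Hence $d=d_++d_-$, where
\[
d_\pm=\sum_{i\in J_\pm}\psi_i^*\bigl(\rho(x_i)+\theta_i\bigr)-\frac12\sum_{i,j,l\in J_\pm}c_{ij}^l\,\psi_l\psi_i^*\psi_j^*
\]
and $\theta_i=\sum_{j,l\in J_\mp}c_{ij}^l\psi_l\psi_j^*$ for $i\in J_\pm$. The operator $d_+$ raises $p$ by one and fixes $q$, while $d_-$ lowers $q$ by one and fixes $p$. So $d^2=0$ says that they are anticommuting differentials.

(b) \emph{The rows are induced and the columns are coinduced.} For $i\in J_+$ the operator $\theta_i$ is the adjoint action of $x_i$ on $L_q=\Lambda^q(\an/\an_+)=\Lambda^q(\an_-)$. For $i\in J_-$ it is the coadjoint action on $L'_p=\Lambda^p((\an/\an_-)^*)=\Lambda^p(\an_+^*)$. Thus, up to sign, $d_+$ is the Chevalley--Eilenberg differential for graded cochains of $\an_+$, and $d_-$ is the one for chains of $\an_-$:
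\[
K^{\gr,q}=C^\gr(\an_+,S\otimes L_q),\qquad K^{p,\gr}=C_\gr(\an_-,S\otimes L'_p).
\]
Formula (\ref{rho}) also defines an action of $\an_+$ on the left $N$--module $N^*$, and an action of $\an_-$ on the left $B$--module $B$. The rows involve only the right action of $N$ on $S$, and the columns only that of $B$. So Lemma \ref{S} gives $K^{\gr,q}=\Ind V_q$ and $K^{p,\gr}=\Coind W_p$, where
\[
V_q=C^\gr(\an_+,N^*\otimes L_q),\qquad W_p=C_\gr(\an_-,B\otimes L'_p).
\]
For the columns we used that $(\Coind B)\otimes\Lambda^{p,q}=\Coind(B\otimes\Lambda^{p,q})$ by (\ref{tenshom}).

(c) \emph{Exactness.} Recall that over an enveloping algebra the tensor product of a free module with any module is free, and so has no higher homology. By the Poincar\'e--Birkhoff--Witt theorem $B$ is a free right $U(\an_-)$--module. It is then free under $\rho$, because $x\mapsto\widehat\chi(x)-x$ extends to an antiautomorphism of $U(\an_-)$. Hence $W_p$ is exact for $q>0$.

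Likewise $N$ is free over $U(\an_+)$ under left multiplication, and $\rho$ is the contragredient action on $N^*$. The spaces $N$, $L_q^*$ and $\Lambda^p(\an_+)$ have weights $\geq0$ and finite--dimensional weight spaces. Therefore $V_q$ is the graded dual of $C_\gr(\an_+,N\otimes L_q^*)$, and so it is exact for $p>0$.

Proposition \ref{end} now applies. Since $K^{0,0}=S$, we have
\[
\ker(d_+|_{K^{0,0}})=S\otimes^{U(\an_+)}\Cchi,\qquad
K^{0,0}/d_-K^{0,1}=S/\rho(\an_-)S=S\otimes_{U(\an_-)}\Cchi .
\]
The image of the first space in the second is $S\spran\Cchi$ by definition.
\end{proof}

\section{Semi--infinite Tor functor and Hecke algebras}

Theorem \ref{W} is proved, and we turn to the two results of \cite{S} which our proof bypassed. Let $A$ be any algebra as in Section \ref{bimod}. In this section all modules are bounded.

\subsection{Semiproducts with induced modules}

For a right $A$--module $M$ and a left $\As$--module $M'$ write $M\diamond M'=M\otimes^N_BM'$. This bifunctor is additive and commutes with direct sums. It is extended to complexes by forming total complexes with direct sums. By Lemma \ref{S} the maps $\eta,\varepsilon$ are related to the left action of $\As$ exactly as they are to the right action of $A$. So each statement below has a \emph{mirror image}, with the same proof, in which the two sides are exchanged.

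For a right $N$--module $V$ put $TV=V\otimes_NA=V\otimes B$. Call $V$ \emph{cofree} if $V=\hom(N,L)=L\otimes N^*$ for a bounded space $L$. Cofree modules are injective, and any $V$ embeds in the cofree module $\hom(N,V)$. The functor $T$ preserves cofreeness, since $T(L\otimes N^*)=L\otimes S=L\otimes B\otimes N^*$ by Lemma \ref{S}. The subspace $N^*\otimes^NM'$ of $\hom(N,M')$ consists of the maps $n\mapsto nm'$, $m'\in M'$. Hence
\begin{equation}\label{cofree}
(L\otimes N^*)\otimes^NM'=L\otimes M'.
\end{equation}

\begin{lemma}\label{semi}
Under the identification $TV\otimes_BM'=V\otimes M'$ we have $TV\diamond M'=V\otimes^NM'$. Moreover $S\diamond M'$ is naturally isomorphic to $M'$ as an $\As$--module.
\end{lemma}

\begin{proof}
First let $V=N^*$, so that $TV=S$. Since $S=B\otimes N^*$ as a $B$--$N$ bimodule, $S\diamond M'$ is the $B$--submodule of $S\otimes_BM'$ generated by $N^*\otimes^NM'$. The $\As$--linear map
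\[
S\otimes_BM'\to\Coind M',\qquad s\otimes m'\mapsto(a\mapsto\varepsilon(as)m'),
\]
is bijective by (\ref{tenshom}). It takes $N^*\otimes^NM'$ onto the set of maps $a\mapsto am'$, which is already an $\As$--submodule, isomorphic to $M'$. This proves the second claim, and the first one for $V=N^*$, hence for all cofree modules.

In general $V\otimes1\subset TV$ is an $N$--submodule, so $V\otimes^NM'\subset TV\diamond M'$. Conversely, embed $V$ in a cofree module $V'$. Then $TV\diamond M'$ lies in $(V\otimes M')\cap(V'\otimes^NM')=V\otimes^NM'$.
\end{proof}

\subsection{Three definitions of the semi--infinite Tor functor}

Following \cite{V}, a complex $X$ of $A$--modules is called \emph{semijective} if
\begin{itemize}
\item[(S1)] $\Hom_N^\gr(Z,X)$ is acyclic for each acyclic complex $Z$ of $N$--modules;
\item[(S2)] $\Hom_A^\gr(X,Z)$ is acyclic for each complex $Z$ of $A$--modules which is contractible over $N$.
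\end{itemize}
It is a \emph{semijective resolution} of $M$ if its cohomology is $M$ placed in degree $0$. Call a complex \emph{uniformly bounded} if the weights of all its terms have a common upper bound.

\begin{proposition}\label{res}
For each right $A$--module $M$ there are quasi--isomorphisms $X\to E\leftarrow M$ of uniformly bounded complexes, functorial in $M$, such that:

{\rm (i)} $X$ is semijective, and every semijective resolution of $M$ is homotopy equivalent to $X$;

{\rm (ii)} $X\diamond-$ preserves quasi--isomorphisms of uniformly bounded complexes.
\end{proposition}

\begin{proof}
Embed $M$ in $E^0=\hom_B(A,M)=\hom(N,M)$ by $m\mapsto(a\mapsto ma)$. If the weights of $M$ are $\leq t$, then those of $E^0$ are $\leq t$, and those of $E^0/M\cong\hom(N_{>0},M)$ are $\leq t-1$. Repeating this with $E^0/M$, and so on, gives a resolution $M\to E=E(M)$ which is an additive functor of $M$. The term $E^p$ is cofree over $N$ and has weights $\leq t-p$.

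Let $X^{p,q}=T^{q+1}E^p$ be the bar resolution of $E$ relative to $N$. This is a double complex, since $T$ does not raise weights. Its rows are $TV_q$, where $V_q=T^qE$ is a complex of cofree $N$--modules. The augmentation $X\to E$ is a homotopy equivalence over $N$, because the usual homotopy $x\mapsto\pm x\otimes1$ contracts its cone.

(i) A complex of injective $N$--modules in degrees $\geq0$ satisfies (S1). So $E$ does, and hence so does $X$. The rows of $X$ give a complete filtration of $\Hom_A^\gr(X,Z)$ with quotients $\Hom_N^\gr(V_q,Z)$. So (S2) follows from Lemma \ref{complete}.

Let $R$ be another semijective resolution, and $R'=(R^0/dR^{-1}\to R^1\to\cdots)$ its truncation. Apply the functor $E$ to the terms of $R'$ and let $G$ be the total complex. It lies in degrees $\geq0$ and its terms are finite sums of cofree modules, so it satisfies (S1). The quasi--isomorphisms $R\to R'\leftarrow M$ yield quasi--isomorphisms $R\to G\leftarrow X$. Their cones are acyclic and satisfy (S1), hence are contractible over $N$. By (S2), $R$, $G$ and $X$ represent the same functor on the homotopy category of semijective complexes. Thus $R$ and $X$ are homotopy equivalent.

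(ii) Taking cones, we must show that $X\diamond Y$ is acyclic if $Y$ is acyclic and uniformly bounded. The rows of $X$ give an exhaustive increasing filtration of $X\diamond Y$, whose quotients are $V_q\otimes^NY$ by Lemma \ref{semi}. In each weight only finitely many terms of $V_q$ contribute to such a quotient. By (\ref{cofree}) each of them contributes an acyclic complex $L\otimes Y$.
\end{proof}

\begin{theorem}{\bf (\cite{S}, Theorem 2.5.1)}
Let $R$ and $R'$ be semijective resolutions of a right $A$--module $M$ and a left $\As$--module $M'$. Then
\[
H^\gr(R\diamond M')\cong H^\gr(R\diamond R')\cong H^\gr(M\diamond R').
\]
\end{theorem}

\begin{proof}
Take $X\to E\leftarrow M$ and $X'\to E'\leftarrow M'$ from Proposition \ref{res} and its mirror image. By (i) we may assume that $R=X$ and $R'=X'$. By (ii) all maps in
\[
X\diamond M'\to X\diamond E'\leftarrow X\diamond X'\to E\diamond X'\leftarrow M\diamond X'
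\]
are quasi--isomorphisms.
\end{proof}

\subsection{W--algebras as semi--infinite Hecke algebras}

Return to the notation of Section \ref{feigin}. Let $S_0$ be the semiregular bimodule of $U(\an)$, and let $\diamond$ now stand for $\spran$. The critical cocycle of $\an$ vanishes, so $U(\an)^\sharp=U(\an)$, compatibly with the subalgebras $U(\an_\pm)$ (\cite{A}, Sect. 4). By definition, the degree $0$ part of the semi--infinite Hecke algebra is the algebra of graded endomorphisms of $S\diamond R$ in the derived category of bounded $\As$--modules, where $R$ is a semijective resolution of $\Cchi$.

\begin{corollary}{\bf (\cite{S}, Proposition 3.2.2)}
\[
W_k(\g)^{opp}\cong{\rm Hk}^{\frac\infty2+0}(U(\ag)_k,U(\an),\Cchi).
\]
\end{corollary}

\begin{proof}
Let $R=S_0\otimes\Lambda$ with the differential (\ref{d}). The proof of Theorem \ref{W} applies unchanged with $U(\an)$, $U(\an_+)$, $U(\an_-)$ in place of $A$, $N$, $B$. So $R$ has rows $\Ind V_q$ and columns $\Coind W_p$, and its cohomology is $S_0\diamond\Cchi=\Cchi$ by Lemma \ref{semi}. The columns give a complete filtration of the complex in (S1), with quotients $\Hom^\gr_{\mathbb C}(Z,W_p)$. The rows give one of the complex in (S2), with quotients $\Hom^\gr_{U(\an_+)}(V_q,Z)$. These quotients are acyclic, so $R$ is a semijective resolution of $\Cchi$.

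The mirror image of Lemma \ref{semi} gives $S\diamond S_0=S$ as right $U(\an)$--modules, and by naturality as left $\As$--modules. Hence $S\diamond R=K$, which is isomorphic to $Q$ in the derived category. Modules form a full subcategory of the derived category, so the Hecke algebra in question is $\hom_{\As}(Q,Q)$. Apply Theorem \ref{W}.
\end{proof}

\section*{Concluding remarks}

The proof of Theorem \ref{W} never uses that $\chi$ is non--singular, so it works for every character of $\n$. It also shows that $\hom^\gr_{\As}(K,K)$ has no cohomology in negative degrees, and that the smaller complex $\hom^\gr_{\As}(P,I)$ computes its cohomology in all degrees. Finer properties of $W_k(\g)$ which do depend on $\chi$, such as the description of its generators, are not touched by this argument.

\section*{Appendix. The other order of sum and product}

Let $\mathcal E^n=\prod_r\hom_{\As}(K^r,K^{r+n})$. An element of $\mathcal E^n$ is a sum $f=\sum_mf_m$ of maps of weight $m$, only finitely many of which are nonzero on each $K^r$. We show that Proposition \ref{end}(ii), and with it Theorem \ref{W}, remains true when $\hom^\gr_{\As}(K,K)$ is replaced by the larger algebra $\mathcal E$. Surjectivity of $H^0(\mathcal E)\to\hom_{\As}(Q,Q)$ is inherited from the subalgebra. Injectivity rests on the following claim.

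\emph{If a homogeneous chain map $g:K\to K$ vanishes on $K^r$ for $|r|\leq u$, where $u\geq0$, then $g=Dh$ for some $h$ of the same weight which vanishes on the same $K^r$.}

Indeed, $g=g'+g''$, where $g'$ is a chain map from $K$ to the subcomplex $Y=K^{>u}$ and $g''$ is a chain map from the quotient $X=K/K^{\geq-u}$ to $K$. The columns of $Y$ are coinduced from truncations of the $W_p$, and the rows of $X$ are induced from truncations of the $V_q$. By Lemma \ref{key}, with one of the two maps the identity,
\[
\hom^\gr_{\As}(K,Y)\to\hom^\gr_{\As}(P,Y),\qquad
\hom^\gr_{\As}(X,K)\to\hom^\gr_{\As}(X,I)
\]
are quasi--isomorphisms. Both targets vanish in degree $0$. So $g'=Dh'$ and $g''=Dh''$ for maps $h':K\to Y$ and $h'':X\to K$ of degree $-1$, and $h=h'+h''$ is as claimed.

Now let $f\in\mathcal E^0$ be a cocycle with $H^0(f)=0$. Each $f_m$ is a chain map with $H^0(f_m)=0$. For the finitely many $f_m$ which are nonzero on $K^0$, choose $h_m$ with $Dh_m=f_m$ by Proposition \ref{end}. For every other nonzero $f_m$ choose $h_m$ by the claim, with $u$ as large as possible. On a given $K^r$ only finitely many $h_m$ are nonzero. Thus $h=\sum_mh_m$ lies in $\mathcal E^{-1}$, and $f=Dh$. \qed

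\end{document}
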